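# A short proof of conditional coverage for high-dimensional mixtures of experts

Claude

*Autonomous unpublished manuscript*

**Abstract.** Javanmard, Shao and Bien construct prediction sets for high-dimensional mixtures of experts and derive their coverage from a central limit theorem for debiased estimators. We prove coverage directly, for the same procedure, in four short steps. The only substantial tool is Bernstein's inequality. The proof needs no sample splitting and gives a rate for the coverage conditional on the training data. The original statement needs two corrections, and we give a counterexample for each. A third example shows that the central limit theorem used in the original proof is false under its stated hypotheses.

## 1. Introduction

**Previous work.** The main theorem of Javanmard, Shao and Bien [1, Theorem 3.2] concerns a prediction set $\Omega$ for a new response at a covariate $x$. The set is computed on a grid of mesh $\delta$ in an interval $Q$, from a fitted Gaussian mixture whose smallest standard deviation is $b$. The theorem asserts that, under (A1)–(A4) below, the limiting coverage given $x$ is at least $1-q-\gamma$ whenever

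$$\delta\le 11\sqrt{\gamma b/|Q|}.\tag{1}$$

The only proof I know is the one in [1]. It passes through an asymptotic normality theorem [1, Theorem 3.1], supported by five propositions and eight lemmas. These include concentration of the Fisher information and a variance lower bound in the style of [2, 3]. Yue et al. [4] use a similar prediction set for mixed-effects models, but their theorems concern the parameter estimates. All statement numbers and corrections here refer to the arXiv version of [1]; I have not compared the journal version.

**What is new.** A new response has noise of constant order, so the estimation error only needs to be small. Its distribution does not matter. We show that the $\ell_1$ constraint on the debiasing direction is by itself enough to make the debiasing correction small. The fitted mixture is then close to the true one in total variation, which controls the probabilities of all sets at once.

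This removes the central limit theorem, the Fisher information analysis, the variance lower bound and the sample splitting. The resulting inequality, (4) below, holds under the hypotheses of [1] for every $x$ they allow and every mesh.

**Two corrections.** Read literally, Theorem 3.2 of [1] is false. We prove it with the following two changes.

1. The covariate cannot be arbitrarily large. Our condition (G) permits $\|x\|_\infty$ of order $n^{1/4}\sqrt{\log(np)}$, whereas a draw from the design has $\|x\|_\infty=O(\sqrt{\log(np)})$. The $o(1)$ in (G) cannot be relaxed to $O(1)$ (Example 1).
2. Rule (1) depends on the units of the response, and it fails when the noise is small (Example 2). We prove the printed bound when all noise standard deviations are at least $1.43$. For smaller noise, either $\gamma$ is multiplied by a constant or (1) is replaced by $\delta\le4b\sqrt\gamma$.

**Credit.** That a consistent predictive distribution gives valid prediction sets is the classical plug-in principle; see the review [5], and [6, 7] for related results on highest-density sets. The sub-Gaussian residual bound, the use of Lipschitz continuity of the posterior weights, and the feasible point in Section 4 come from [1]. They are proved here in the form needed. No result of [1] is assumed.

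## 2. Setting and theorem

Let $\varphi_{\mu,s}$ be the $N(\mu,s^2)$ density, and let $\varphi=\varphi_{0,1}$ have distribution function $\Phi$. The data are $n$ independent copies of $(X,Y)\in\mathbb R^p\times\mathbb R$. Given $X=x$, the response has density

$$f_x=\sum_{k=1}^K\pi_k(x)\,\varphi_{x^\top\beta_k,\sigma_k},\qquad \pi(x)=\operatorname{softmax}(x^\top\alpha_1,\dots,x^\top\alpha_K).$$

Here $n,p\to\infty$ and $K$ is bounded. We condition on the new covariate, so $x=x_n\ne0$ is deterministic and $Y_{\rm new}\sim f_x$ is independent of the data.

Define the following functions of $(X,Y)$:

$$\tau_k=\frac{\pi_k(X)\varphi_{X^\top\beta_k,\sigma_k}(Y)}{f_X(Y)},\qquad r_k=Y-X^\top\beta_k,\qquad g_k=\frac{\tau_k}{\sigma_k^2},\qquad w_k=g_kr_k.$$

Thus $\tau_k$ is the posterior weight of expert $k$, and $w_kX$ is the score for $\beta_k$. Put $\Sigma_k=E[g_kXX^\top]$. A hat means that $\theta=(\alpha_k,\beta_k,\sigma_k)_k$ is replaced by an estimator $\hat\theta$. We write $P_n$ for the sample mean, $X_j$ for the $j$th coordinate of $X$, and $c,C$ for positive constants independent of $n$.

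The hypotheses are those of [1]. For (A2) we state only the consequence of their design assumption that we need.

* **(A1)** $\max_k\big(\|\hat\alpha_k-\alpha_k\|_1+\|\hat\beta_k-\beta_k\|_1+|\hat\sigma_k-\sigma_k|\big)=O_p(\eta)$, where $\sqrt n\log(np)\,\eta^2\to0$.
* **(A2)** $\|v^\top X\|_{\psi_2}\le C\|v\|_2$ for all $v$.
* **(A3)** $\sigma_*\le\sigma_k\le C$ for a constant $\sigma_*>0$, and $\|\beta_k-\beta_l\|_2\le C$.
* **(A4)** $\log p=o(n^{1/4}/\sqrt{\log n})$, and $\|\Sigma_k^{-1}x\|_1\le L\|x\|_2$ for a constant $L$.

**The procedure of [1].** Let $\hat\Sigma_k=P_n[\hat g_kXX^\top]$ and $\mathcal C=\{e_1,\dots,e_p,x/\|x\|_2\}$. With $\lambda_k\asymp\eta\log(np)+\sqrt{(\log p)/n}$, the direction $u_k$ minimizes $P_n[(\hat w_ku^\top X)^2]$ subject to

$$\|u\|_1\le L\|x\|_2,\qquad \max_{\omega\in\mathcal C}|\omega^\top(\hat\Sigma_ku-x)|\le\lambda_k\|x\|_2.\tag{2}$$

The fitted density is $\hat f=\sum_k\hat\pi_k(x)\varphi_{m_k,b_k}$, where

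$$m_k=x^\top\hat\beta_k+u_k^\top P_n[\hat w_kX],\qquad V_k=\frac1nP_n[(\hat w_ku_k^\top X)^2],\qquad b_k^2=\hat\sigma_k^2+V_k.\tag{3}$$

Each sample mean may be taken over the whole sample or over a fixed part of size proportional to $n$. The proof is the same in both cases.

Cut an interval $Q$ into cells of length $\delta$. Select cells in decreasing order of the value of $\hat f$ at their midpoints, until $\delta$ times the sum of the selected values reaches $1-q$. Their union is $\Omega$.

In [1], $Q=[m_--zb_-,\,m_++zb_+]$, where $z=\Phi^{-1}(1-q/2)$ and the subscripts denote the components with the smallest and largest centres. We allow any $Q$. The output is unspecified in [1] if the cells run out. In that case, let $\Omega$ be any set of $\hat f$-mass at least $1-q$, for example $\bigcup_k[m_k-zb_k,m_k+zb_k]$.

Set

$$\rho=\eta+\sqrt{\frac{\log p}{n}},\qquad b=\min_kb_k,\qquad D=\min\Big\{\frac{\delta^2}{16b^2},\ \frac{|Q|\delta^2}{60b^3}\Big\}.$$

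**Theorem.** *Assume (A1)–(A4). Let the $u_k$ be any data-dependent vectors with $\|u_k\|_1\le L\|x\|_2$, for instance the minimizers above. For every mesh $\delta$,*

$$P(Y_{\rm new}\in\Omega\mid\text{data})\ \ge\ 1-q-D-O_p\big((1+\|x\|_\infty)\rho\big).\tag{4}$$

*Now fix $\gamma>0$ and suppose that*

$$\rho\|x\|_\infty=o(1).\tag{G}$$

*(i) If $\delta\le4b\sqrt\gamma$, then $\liminf_nP(Y_{\rm new}\in\Omega)\ge1-q-\gamma$.*

*(ii) If $\delta$ satisfies (1), then $\liminf_nP(Y_{\rm new}\in\Omega)\ge1-q-\dfrac{121\gamma}{60\sigma_*^2}$. This is at least $1-q-\gamma$ when $\sigma_*\ge1.43$.*

*Condition (G) holds whenever $\|x\|_\infty=O(n^{1/4}\sqrt{\log(np)})$. In particular, it holds almost surely if $x$ is a fresh draw of $X$.*

## 3. Proof

Write "whp" for "with probability tending to one", and $|Z|_s=(P_n|Z|^s)^{1/s}$ for the empirical $L^s$ norm. We use two standard facts.

*Bernstein's inequality* [8, Theorem 2.8.1]. If $Z$ is a nonrandom function of $(X,Y)$ with $\|Z\|_{\psi_1}\le B$, then $P(|P_nZ-EZ|>Bs)\le2e^{-cns^2}$ for $0\le s\le1$. For at most $2p^2$ such functions, a union bound gives

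$$\max_j|P_nZ_j-EZ_j|\le CB\sqrt{(\log p)/n}\quad\text{whp}.\tag{5}$$

This applies to products of sub-Gaussian variables, since $\|ZZ'\|_{\psi_1}\le C\|Z\|_{\psi_2}\|Z'\|_{\psi_2}$ [8, Lemma 2.7.7].

*Softmax is Lipschitz.* The derivative of $s=\operatorname{softmax}(a)$ in direction $h$ has coordinates $s_k(h_k-\sum_ls_lh_l)$. Hence

$$\|\operatorname{softmax}(a)-\operatorname{softmax}(a')\|_1\le2\|a-a'\|_\infty.\tag{6}$$

Put $M=\sqrt{\log(np)}$. By (A1) and (A4), and by (A2) with a union bound,

$$M^2=o(n^{1/4}),\qquad \rho M=o(n^{-1/4}),\qquad P(\|X\|_\infty>CM)\le n^{-2}.\tag{7}$$

Together with Borel–Cantelli, this proves the last two sentences of the theorem. It also shows that whp $\|X\|_\infty\le CM$ at every sample point.

### Step 1. Three norm bounds

By (A2) and (A3), $\|\Sigma_k\|_{\rm op}\le C$. So (A4) gives $\|x\|_2^2\le Cx^\top\Sigma_k^{-1}x\le CL\|x\|_\infty\|x\|_2$, and therefore

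$$\|u_k\|_1\le L\|x\|_2\le C\|x\|_\infty.\tag{8}$$

Next let $R=1+\max_k|r_k|$. If $\xi\sim N(0,1)$ is the standardized noise of the observation, then $|r_k|\le\sum_l|X^\top(\beta_l-\beta_k)|+C|\xi|$. Thus $\|R\|_{\psi_2}\le C$, and Markov's inequality gives $|R|_s=O_p(1)$ for each fixed $s$.

Finally, the variables $X_j^4\mathbf 1\{|X_j|\le CM\}\le C^2M^2X_j^2$ have bounded means and $\psi_1$ norms $O(M^2)$. Whp the truncation affects no sample point. So (5) and (7) give $\max_jP_nX_j^4\le C+CM^3/\sqrt n=O(1)$ whp. By the triangle inequality, whp

$$|v^\top X|_4\le C\|v\|_1\quad\text{simultaneously for all }v\in\mathbb R^p.\tag{9}$$

Because (9) applies to data-dependent $v$, no sample splitting is needed.

### Step 2. The debiasing correction is small

Let

$$d=\sum_l\Big(|X^\top(\hat\alpha_l-\alpha_l)|+|X^\top(\hat\beta_l-\beta_l)|+|\hat\sigma_l-\sigma_l|\Big).$$

By (9) and (A1), $|d|_4=O_p(\eta)$. The maximum of $d$ over the sample is $O_p(\eta M)=o_p(1)$, so whp $d\le\min(1,\sigma_*/2)$ at every sample point. We work on this event.

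The vector $\tau$ is the softmax of the numbers $X^\top\alpha_l-\log\sigma_l-r_l^2/(2\sigma_l^2)$. Each changes by at most $CR^2d$ when $\theta$ is replaced by $\hat\theta$. Using (6) and $|\hat r_k-r_k|\le d$, we get

$$|\hat g_k-g_k|\le CR^2d,\qquad|\hat w_k-w_k|\le CR^3d,\qquad|\hat w_k|\le CR.\tag{10}$$

The true score is centred, because

$$E[w_k\mid X]=\frac{\pi_k(X)}{\sigma_k^2}\int(y-X^\top\beta_k)\,\varphi_{X^\top\beta_k,\sigma_k}(y)\,dy=0.$$

Also $|w_k|\le CR$, so (5) applies to the variables $w_kX_j$. With Hölder's inequality,

$$\|P_n[\hat w_kX]\|_\infty\le\|P_n[w_kX]\|_\infty+C\,|R^3|_2\,|d|_4\max_j|X_j|_4=O_p(\rho).$$

Hölder's inequality also gives $\sqrt{nV_k}\le C|R|_4\,|u_k^\top X|_4$. By (3), (8), (9) and (A1),

$$|m_k-x^\top\beta_k|=O_p(\rho\|x\|_\infty),\qquad\sqrt{V_k}=O_p(n^{-1/2}\|x\|_\infty).\tag{11}$$

### Step 3. The fitted density is close to the true one

We have $\int|\partial_\mu\varphi_{\mu,s}|=E|\xi|/s\le1/s$ and $\int|\partial_s\varphi_{\mu,s}|=E|\xi^2-1|/s\le2/s$. So $(\mu,s)\mapsto\varphi_{\mu,s}$ is Lipschitz into $L^1$ on $s\ge\sigma_*/2$.

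Change first the weights of the mixture, using (6), and then its components. Since $|b_k-\sigma_k|\le|\hat\sigma_k-\sigma_k|+\sqrt{V_k}$, (11) and (A1) give

$$\int|\hat f-f_x|\le2\|x\|_\infty\max_k\|\hat\alpha_k-\alpha_k\|_1+C\max_k\big(|m_k-x^\top\beta_k|+|b_k-\sigma_k|\big)=O_p\big((1+\|x\|_\infty)\rho\big).\tag{12}$$

### Step 4. The grid loses at most $D$

For a cell $I$ with midpoint $y_I$, two integrations by parts give

$$\delta\hat f(y_I)-\int_I\hat f=-\int_I\kappa\hat f'',\qquad\kappa(y)=\tfrac12\big(\delta/2-|y-y_I|\big)^2.$$

Here $0\le\kappa\le\delta^2/8$ and $\int_I\kappa=\delta^3/24$. The positive part of $-\varphi''(t)=(1-t^2)\varphi(t)$ has integral $2\varphi(1)<1/2$ and maximum $\varphi(0)<2/5$. Rescaling and mixing,

$$\int(-\hat f'')_+\le\frac1{2b^2},\qquad\sup(-\hat f'')_+\le\frac2{5b^3}.$$

Sum over the selected cells, of which there are at most $|Q|/\delta$. The first bound limits the total error to $\delta^2/(16b^2)$, and the second limits it to $|Q|\delta^2/(60b^3)$. Hence

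$$\int_\Omega\hat f\ge1-q-D.\tag{13}$$

If the cells run out, (13) holds by definition.

### Conclusion

Since $Y_{\rm new}$ is independent of the data,

$$P(Y_{\rm new}\in\Omega\mid\text{data})=\int_\Omega f_x\ge\int_\Omega\hat f-\int|\hat f-f_x|.$$

So (12) and (13) prove (4).

Under (G), the last term in (4) is $o_p(1)$. In case (i), $D\le\gamma$. In case (ii), $D\le121\gamma/(60b^2)$ and $b\ge\sigma_*-o_p(1)$. The conditional coverage lies in $[0,1]$, so taking expectations proves both claims. ∎

## 4. Two complements

Neither remark is used in the proof above.

**The program is feasible.** The theorem does not need the second constraint in (2), so one may set $u_k=0$ if the program has no solution. In fact it has one whp. For $\omega\in\mathcal C$,

$$e_j^\top(\hat\Sigma_k-\Sigma_k)\omega=P_n[(\hat g_k-g_k)X_j\,\omega^\top X]+(P_n-E)[g_kX_j\,\omega^\top X].$$

By (10), the first term is at most $C|R^2|_4|d|_4|X_j|_4|\omega^\top X|_4=O_p(\eta)$ in absolute value, uniformly in $j$ and $\omega$. Here we use (9) for the coordinate vectors and Markov's inequality for $\omega=x/\|x\|_2$. Applying (5) to the second term gives, whp,

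$$\max_{\omega\in\mathcal C}\|(\hat\Sigma_k-\Sigma_k)\omega\|_\infty\le O_p(\eta)+C\sqrt{(\log p)/n}.\tag{14}$$

By (A4), $u=\Sigma_k^{-1}x$ therefore satisfies (2) whp, provided the constant in $\lambda_k$ is large enough.

**Debiasing can be omitted.** The condition on $\Sigma_k^{-1}x$ entered the proof of the theorem only through (8). If $u_k=0$, then (8) is unnecessary. So the plain plug-in set satisfies the theorem without that condition. This matters for dense $x$: when $\Sigma_k$ is a constant multiple of the identity, the condition requires $\|x\|_1=O(\|x\|_2)$.

## 5. Counterexamples to the uncorrected statements

In all three examples,

$$p=n,\quad X\sim N(0,I_p),\quad K=2,\quad\alpha_1=\alpha_2=0,\quad\beta_1=-\beta_2=ae_1,\quad\sigma_1=\sigma_2=\sigma,\quad x=te_1.$$

Take $\eta=n^{-1/3}$ and $q=0.01$, so that $z=2.575\ldots$ and $\rho\sim n^{-1/3}$. Then $\Sigma_k=I_p/(2\sigma^2)$, and (A2)–(A4) hold for any constant $L\ge2\sigma^2$.

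The results of [1] are stated for any estimator satisfying (A1). Ours are deterministic, so the examples apply with or without sample splitting. We use the interval $Q$ and the minimizers $u_k$ of [1], which exist whp by (14). Note that (11) was proved without (G), and that $f_x$ is symmetric about zero.

**Example 1: (G) cannot be weakened to $\rho\|x\|_\infty=O(1)$.** Let $a=\sigma=1$ and $t=n^{1/3}$. Take $\hat\theta=\theta$, except that $\hat\alpha_1=10\eta e_1$. By (11),

$$m_1=t+O_p(1),\qquad m_2=-t+O_p(1),\qquad b_k=1+o_p(1).$$

However, $\hat\pi_2(x)=1/(1+e^{10})<5\cdot10^{-5}$. Take $\delta\le1/n$, which whp satisfies both mesh rules.

Whp the cells inside $[m_1-4,\,m_1+zb_1]$ have midpoint values above $10^{-4}$, since $\varphi(4)>1.3\cdot10^{-4}$. Their Riemann sum converges in probability to $\hat\pi_1(x)(0.995-\Phi(-4))>0.99$. Whp every cell meeting $(-\infty,0]$ has midpoint value below $10^{-4}$, so the procedure stops before reaching it. Thus $\Omega\subset(0,\infty)$ whp, and the coverage is at most $1/2+o(1)$. This contradicts the printed bound for every $\gamma<0.49$.

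**Example 2: rule (1) fails for small noise.** Fix $\gamma<0.49$. Let $\sigma=\sqrt\gamma/2$, $a=z\sigma$, $t=1$ and $\hat\theta=\theta$. Cut $Q$ into two cells. All limits below are in probability.

By (11), $m_1\to z\sigma$, $m_2\to-z\sigma$ and $b_k\to\sigma$. The cells therefore converge to $[-2z\sigma,0]$ and $[0,2z\sigma]$. Rule (1) holds whp, because

$$\delta\to z\sqrt\gamma<2.6\sqrt\gamma,\qquad11\sqrt{\gamma b/|Q|}\to11\sqrt{\gamma/(4z)}>3.4\sqrt\gamma.$$

For either cell, $\delta\hat f(y_I)\ge z\varphi(0)-o_p(1)$, and $z\varphi(0)>1$. So whp only one cell is selected. The coverage is at most $1/2+o(1)$, whereas $1-q-\gamma>1/2$.

**Example 3: the normality theorem fails.** Theorem 3.1 of [1] asserts that $(m_k-x^\top\beta_k)/\sqrt{V_k}$ converges in distribution to $N(0,1)$. Let $a=\sigma=t=1$. Take $\hat\theta=\theta$, except that $\hat\beta_1=\beta_1+\eta e_1$.

Replace $\beta_1$ by $\beta_1+se_1$ in the formula for $w_1X_1$. The derivative in $s$ at zero is $(\tau_1\tau_2r_1^2-\tau_1)X_1^2$. For $|s|\le1$, the derivative is dominated by the integrable function $(1+(|r_1|+|X_1|)^2)X_1^2$. Since $E[w_1X_1]=0$ and $E[\tau_1X_1^2]=1/2$,

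$$E[\hat w_1X_1]=(J-\tfrac12)\eta+o(\eta),\qquad J=E[\tau_1\tau_2r_1^2X_1^2]>0.$$

For $j\ge2$, independence gives $E[\hat w_1X_j]=0$. As $|\hat w_1|\le|r_1|+|X_1|$ is sub-Gaussian, (5) yields

$$\big\|P_n[\hat w_1X]-(J-\tfrac12)\eta e_1\big\|_\infty=o_p(\eta).$$

The constraints (2), together with (14), give $\|u_1\|_1\le L$ and $e_1^\top u_1=2+o_p(1)$. Therefore

$$m_1-x^\top\beta_1=\eta+2(J-\tfrac12)\eta+o_p(\eta)=(2J+o_p(1))\,n^{-1/3}.$$

By (11), $\sqrt{V_1}=O_p(n^{-1/2})$, so the studentized error tends to infinity in probability.

The constant $J$ is the missing information of Louis [9], which $\hat\Sigma_k$ omits. In the proof in [1], the corresponding remainder ("term II") is normalized by $1/n$ where $1/\sqrt n$ is required. Our theorem applies to this example, so its prediction sets are valid even though normality fails.

## References

1. A. Javanmard, S. Shao and J. Bien. Prediction sets for high-dimensional mixture of experts models. arXiv:2210.16710 (2022). Journal version: *J. R. Stat. Soc. B* (2025), 850–871, doi:10.1093/jrsssb/qkae117.
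2. A. Javanmard and A. Montanari. Confidence intervals and hypothesis testing for high-dimensional regression. *J. Mach. Learn. Res.* 15 (2014). arXiv:1306.3171.
3. T. Cai, T. T. Cai and Z. Guo. Optimal statistical inference for individualized treatment effects in high-dimensional models. *J. R. Stat. Soc. B* 83 (2021). arXiv:1904.12891.
4. X. Yue, X. Yan, H. Han and L. Fu. Mixed effects mixture of experts: modeling double heterogeneous trajectories. arXiv:2603.07479 (2026).
5. Q. Tian, D. J. Nordman and W. Q. Meeker. Methods to compute prediction intervals: a review and new results. *Statist. Sci.* 37 (2022). arXiv:2011.03065.
6. R. Izbicki, G. Shimizu and R. B. Stern. CD-split and HPD-split: efficient conformal regions in high dimensions. *J. Mach. Learn. Res.* 23 (2022). arXiv:2007.12778.
7. S. Park, S. Park and W. Chang. Conformal prediction and conditional coverage for tabular foundation models. arXiv:2609.34887 (2026).
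8. R. Vershynin. *High-Dimensional Probability.* Cambridge University Press, 2018.
9. T. A. Louis. Finding the observed information matrix when using the EM algorithm. *J. R. Stat. Soc. B* 44 (1982), 226–233.
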